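# Strongly verbally closed polycyclic groups are virtually abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every virtually polycyclic group that is not virtually abelian embeds in a finitely generated group as a verbally closed subgroup which is not a retract. The same holds for finitely generated virtually solvable linear groups over number fields, and for finitely generated subgroups of the affine group of a line over any field (e.g., free metabelian and lamplighter groups). In particular, a finitely generated nilpotent group is strongly verbally closed only if it is abelian, as conjectured by Klyachko, Miroshnichenko and Olshanskii.

## 0. Introduction

An *equation over* a group $H$ is an expression $w(x_1,\dots,x_l)=1$ with $w\in H*F(x_1,\dots,x_l)$. Let $H$ be a subgroup of $G$. We call $H$ *$k$-closed* in $G$ if every system of $k$ equations over $H$ that is solvable in $G$ is solvable in $H$. If this holds for all $k$, then $H$ is *algebraically closed* in $G$; retracts are examples. If it holds just for single equations
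$$w(x_1,\dots,x_l)=h,\qquad w\in F(x_1,\dots,x_l),\quad h\in H,$$
then $H$ is *verbally closed* in $G$ [MR14].

Following [Mazh18], $H$ is *strongly verbally closed* if verbal closedness of $H$ implies its algebraic closedness in every overgroup. This class of groups contains:

- abelian groups [Mazh18];
- virtually free groups without nontrivial finite normal subgroups, including the infinite dihedral group [KMM18];
- nontrivial free products [Mazh19];
- acylindrically hyperbolic groups without nontrivial finite normal subgroups [Bog22].

Every solvable group embeds in a strongly verbally closed solvable group [KMO23], but the construction does not preserve finite generation. For finitely generated groups even the nilpotent case was unresolved. Klyachko, Miroshnichenko and Olshanskii [KMO23, Question 1] asked whether a finitely generated nonabelian nilpotent group can be strongly verbally closed, and conjectured that it cannot. The question is repeated in [D24] and [DK].

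We settle the corresponding problem for a much larger class of groups. Call a subgroup $S$ of $H$ *virtually central* if some finite-index subgroup of $S$ is centralised by a finite-index subgroup of $H$.

**Theorem 1.** *Suppose that a group $H\subseteq \mathrm{GL}_n(\mathbb Z[1/m])$ has a solvable normal subgroup that is not virtually central. Then, for every $k$, there is an overgroup in which $H$ is $k$-closed but not algebraically closed. In particular, $H$ is not strongly verbally closed.*

**Corollary 1.** *A strongly verbally closed group is virtually abelian if it is*

1. *virtually polycyclic, or*
2. *a finitely generated virtually solvable linear group over a number field.*

**Corollary 2.** *A finitely generated nilpotent group is strongly verbally closed if and only if it is abelian.*

Theorem 1 also applies to the Baumslag–Solitar groups $BS(1,n)$ with $|n|\ge2$, and to nonsolvable groups such as $\mathbb Z^n\rtimes\mathrm{SL}_n(\mathbb Z)$ with $n\geq 2$. Our second theorem reaches groups of infinite rank.

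**Theorem 2.** *Let $K$ be any field. A finitely generated strongly verbally closed subgroup of the group of maps $x\mapsto\gamma x+\beta$, where $\gamma\in K^\times$ and $\beta\in K$, is virtually abelian.*

Thus the wreath products $\mathbb Z\wr\mathbb Z^r$ and $(\mathbb Z/p\mathbb Z)\wr\mathbb Z^r$, with $p$ prime and $r\ge 1$, are not strongly verbally closed. Neither are the free metabelian groups of finite rank $r\geq2$, by the Magnus embedding [Mag39].

The infinite dihedral group shows that "virtually abelian" cannot be replaced by "abelian" in Corollary 1 or Theorem 2. In both theorems the overgroup can be replaced by its subgroup generated by $H$ and a solution of one system unsolvable in $H$. This gives the statements in the abstract.

The earlier negative results concern the centre or finite normal subgroups. Strong verbal closedness fails for the Klein bottle group [K21], for the Heisenberg group and nonabelian finite nilpotent groups [KMO23], and for finitely generated nilpotent groups with nonabelian torsion subgroup [D24]. The strongest general result known to us is that of Denissov and Klyachko [DK]: a finitely generated solvable strongly verbally closed group has pure centre. This gives no restriction on torsion-free nilpotent groups, whose centres are always pure, or on centreless groups such as $BS(1,2)$.

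The main new step is an obstruction that does not involve the centre. Once the unknowns are fixed modulo an abelian normal subgroup, a system of equations becomes linear. We build an overgroup from a family of such substitutions, each of which meets a divisibility obstacle at one of several primes. The rank of a linear system of bounded size can drop only boundedly many times. This lets us approximate a different substitution at each prime and pass all the obstacles at once.

Section 1 contains preliminaries, and Section 2 proves the approximation statement. Theorem 1 and its corollaries are proved in Section 3, and Theorem 2 in Section 4. The last section gives an explicit overgroup for $BS(1,2)$ and can be read first.

We do not classify the virtually abelian strongly verbally closed groups. We also leave open whether Corollary 1 extends to all finitely generated solvable groups.

**Notation.** We write $[x,y]=xyx^{-1}y^{-1}$ and denote centralisers in $H$ by $C_H(\cdot)$. An abelian normal subgroup $A$ of $H$ is a left $\mathbb ZH$-module under conjugation and is then written additively. A module expression such as $(h-1)u$ can also be read as a group word, namely a product of conjugates of $u^{\pm1}$. For a prime $p$, the ring $\mathbb Z_{(p)}$ consists of the rationals with denominator prime to $p$, and $A_p=\mathbb Z_{(p)}\otimes A$. A group is embedded in its Cartesian powers as the constant functions.

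## 1. Auxiliary lemmata

Let $A$ be an abelian normal subgroup of $H$, and let $M$ be an $H/A$-module containing $A$ as a submodule. The pairs $(-a,a)$, $a\in A$, form a normal subgroup of $M\rtimes H$ meeting both factors trivially. Denote the quotient by $H_M$. It contains $H$ and $M$, and
$$H_M=MH,\qquad M\cap H=A.$$

Consider a system $w_1=\dots=w_k=1$ over $H$ in $l$ unknowns, and tuples $\mathbf h\in H^l$ and $\mathbf u\in M^l$. Moving all the $u_i$ to the left gives
$$w_j(u_1h_1,\dots,u_lh_l)=\Bigl(\sum_i\partial_iw_j(\mathbf h)\,u_i\Bigr)\cdot w_j(\mathbf h).$$
Here the Fox derivative $\partial_iw_j$ is a fixed signed sum of initial segments of $w_j$. The matrix $(\partial_iw_j(\mathbf h))$ defines a map $J(\mathbf h)\colon M^l\to M^k$. The formula immediately yields the following standard fact.

**Lemma 1.** *If $(u_1h_1,\dots,u_lh_l)$ solves the system in $H_M$, then all $w_j(\mathbf h)$ lie in $A$, and*
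$$J(\mathbf h)\mathbf u=b(\mathbf h),\qquad\text{where } b(\mathbf h)=-(w_1(\mathbf h),\dots,w_k(\mathbf h))\in A^k.$$
*If, moreover, $b(\mathbf h)\in J(\mathbf h)(A^l)$, then the system is solvable in $H$.*

Until the end of Section 3, $H\subseteq\mathrm{GL}_n(\mathbb Z[1/m])$ and $m'=m\cdot n!$.

**Lemma 2.**

a) *An abelian unipotent subgroup $A\subseteq H$ is torsion-free of finite rank. Any basis of $\mathbb Q\otimes A$ is a basis of the $\mathbb Z_{(p)}$-module $A_p$ for all but finitely many $p$.*

b) *A unipotent element $z\neq1$ of $H$ is a $p$th power in $H$ for only finitely many primes $p$.*

c) *A family of pairwise commuting nonabelian subgroups of $H$ has at most $n^2$ members.*

**Proof.** a) The matrix logarithm embeds $A$ in the additive group $\mathrm M_n(\mathbb Z[1/m'])$. So $\mathbb Z[1/m']\otimes A$ is a free $\mathbb Z[1/m']$-module of finite rank, and both assertions follow.

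b) Suppose that $y^p=z$ and $p>n+1$. A primitive $p$th root of unity has degree greater than $n$, so $y$ is unipotent. Then $0\ne\log z=p\log y\in p\,\mathrm M_n(\mathbb Z[1/m'])$, which holds for only finitely many $p$.

c) Let $C_1,C_2,\dots$ be such a family. The centralisers of $C_1\cup\dots\cup C_i$ in $\mathrm M_n(\mathbb Q)$ form a strictly decreasing chain of subspaces. ∎

A bar denotes Zariski closure in $\mathrm{GL}_n(\mathbb C)$, and $^\circ$ denotes the identity component. Put $H_0=H\cap\overline H^\circ$. This is a normal subgroup of finite index in $H$.

**Lemma 3.**

a) *A subset centralised by a finite-index subgroup of $H$ is centralised by $H_0$.*

b) *Let $S$ be a solvable normal subgroup of $H$, and put $S_0=S\cap\overline S^\circ$. Then $[H_0,S]\subseteq S_0\subseteq H_0$, and $[H_0,S_0]$ is unipotent.*

**Proof.** a) Centralisers are closed, and a closed subgroup of finite index in $\overline H$ contains $\overline H^\circ$.

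b) For $s\in S$, the set $\{[g,s]\mid g\in\overline H^\circ\}$ is connected, contains $1$ and lies in $\overline S$. So it lies in $\overline S^\circ$. Next, $\overline S^\circ$ is a connected solvable normal subgroup of $\overline H^\circ$. The radical of a connected reductive group is central [Bor91], so $\overline S^\circ$ is central modulo the unipotent radical of $\overline H^\circ$. ∎

## 2. Linear systems depending on a parameter

Fix distinct primes $p_1,\dots,p_r$, and put
$$\Phi=\{\kappa\in\mathbb Z^r\mid\kappa_1+\dots+\kappa_r=1\}.$$

**Many-primes Lemma.** *Let $J(\kappa)x=b(\kappa)$ be a system of $q\le r-2$ linear equations. Suppose that its coefficients and right-hand sides are functions $\Phi\to\mathbb Q$ that are $p_j$-adically continuous for every $j$. Suppose also that*

1. *the system is solvable over $\mathbb Q$ for every $\kappa\in\Phi$;*
2. *it is solvable over $\mathbb Z_{(p_j)}$ whenever $\kappa_j=0$.*

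*Then there is one $\kappa\in\Phi$ for which it is solvable over each of the rings $\mathbb Z_{(p_1)},\dots,\mathbb Z_{(p_r)}$.*

**Proof.** For a proper subset $T\subset\{1,\dots,r\}$, the set
$$\Phi_T=\{\kappa\in\Phi\mid\kappa_i=0\text{ for all } i\in T\}$$
is nonempty. Let $\rho(T)$ be the maximal rank of $J(\kappa)$ on it.

Start with $T=\varnothing$, and keep adding an index to $T$ as long as this decreases $\rho(T)$. There are at most $q$ steps, so all the sets $T\cup\{j\}$ considered are proper. At the end,
$$\rho(T\cup\{j\})=\rho(T)=:\rho\qquad\text{for all }j\notin T.$$
If $\rho=0$, then $J$ and $b$ vanish on $\Phi_T$, and we are done. Assume that $\rho>0$.

For each $j\notin T$, choose $\kappa^{(j)}\in\Phi_{T\cup\{j\}}$ with $\operatorname{rk}J(\kappa^{(j)})=\rho$. Given $N$, there are integers $c_j$, $j\notin T$, such that
$$\sum_j c_j=1,\qquad c_j\equiv1\pmod{p_j^N},\qquad c_j\equiv0\pmod{p_i^N}\quad\text{for }i\notin T\cup\{j\}.$$
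Indeed, choose all but one by the Chinese remainder theorem and determine the last from the sum. Put $\kappa=\sum_j c_j\kappa^{(j)}$. Then $\kappa\in\Phi_T$, and $\kappa\equiv\kappa^{(j)}\pmod{p_j^N}$ for all $j\notin T$. We show that $\kappa$ works when $N$ is large. For $j\in T$, this is condition 2.

For a rational matrix $Y$, let $\nu_p(Y)$ be the least $p$-adic valuation of its $\rho\times\rho$ minors. Suppose that $J$ and the augmented matrix $(J|b)$ both have rank $\rho$. Their columns span two nested free $\mathbb Z_{(p)}$-modules of rank $\rho$. Taking $\rho$th exterior powers shows that the index is $p^{\nu_p(J)-\nu_p(J|b)}$. Hence
$$Jx=b\text{ is solvable over }\mathbb Z_{(p)}\iff\nu_p(J)=\nu_p(J|b).\tag{1}$$

Now let $j\notin T$. At $\kappa^{(j)}$, the numbers $\nu_{p_j}(J)$ and $\nu_{p_j}(J|b)$ are finite, and they are equal by condition 2. By continuity they have the same values at $\kappa$ for large $N$. In particular, $\operatorname{rk}J(\kappa)\ge\rho$. Since $\kappa\in\Phi_T$, this rank is exactly $\rho$. By condition 1, the augmented matrix also has rank $\rho$. Now (1) gives solvability over $\mathbb Z_{(p_j)}$. ∎

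## 3. Solvable normal subgroups of linear groups

Fix $k\geq 1$. Let $I$ be the augmentation ideal of $\mathbb ZH_0$, so that $IA=[H_0,A]$ for every abelian normal subgroup $A$ of $H$.

**Proposition 1.** *Suppose that $H$ has an abelian normal subgroup $A_0$ with $I^iA_0\neq0$ for all $i$. Then $H$ is $k$-closed but not algebraically closed in some overgroup.*

**Proof.** *Choice of a module.* The subgroup $B=C_H(C_H(A_0))$ is normal and contains $A_0$. It is abelian, because $B\subseteq C_H(A_0)$. Choose a finite set $X\subseteq C_H(A_0)$ with the same linear span as $C_H(A_0)$. Then $B=C_H(X)$.

The subgroups $I^iB$ are nontrivial and normal in $H$. By Lemma 3b), they are unipotent for $i\ge2$. So their ranks stabilise at some $d>0$. Take $\nu\geq2$ such that $I^iB$ has rank $d$ for all $i\ge\nu$, and put
$$A=I^\nu B,\qquad V=\mathbb Q\otimes A.$$
Since $I^\nu A$ also has rank $d$, the space $V$ has a basis of the form
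$$a_i=\xi_iv_i\quad(i=1,\dots,d),\qquad\text{where }\xi_i\in I^\nu,\ v_i\in A.$$
Note that $\xi_iB\subseteq A$.

Put $r=kd+2$. By Lemma 2a), there are distinct primes $p_1,\dots,p_r$, not dividing $m'$, such that $a_1,\dots,a_d$ is a basis of every $A_{p_j}$. The group $H_0$ does not centralise $A$. By Lemma 3a), there is therefore a matrix $t\in H$ such that
$$t\equiv1\pmod{p_1\cdots p_r},\qquad t\notin C_H(A).$$

*The overgroup.* Take $\Phi$ as in Section 2. In the Cartesian power $(H_V)^\Phi$, let $P$ be the subgroup generated by $H$ and the functions $s_j(\kappa)=t^{\kappa_j}$. Let $\mathcal M$ consist of all functions $u\colon\Phi\to V$ such that, for every $\kappa$,
$$u(\kappa)\in A_p\quad\text{for all primes }p\notin\{p_j\mid\kappa_j\ne0\}.\tag{2}$$
Then $\mathcal M$ is a subgroup normalised by $P$. Put $G=\mathcal MP$.

*The subgroup $H$ is not algebraically closed in $G$.* Consider the finite system in unknowns $\sigma_j$ and $y_{ij}$, where $i\le d$ and $j\le r$:
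$$\sigma_1\cdots\sigma_r=t,\qquad[y_{ij},x]=1\ \ (x\in X),\qquad\bigl[\sigma_j,\ a_i\,(\xi_iy_{ij})^{-p_j}\bigr]=1.\tag{3}$$
It has the following solution in $G$:
$$\sigma_j=s_j,\qquad y_{ij}(\kappa)=\begin{cases}v_i/p_j&\text{if }\kappa_j\ne0,\\0&\text{if }\kappa_j=0.\end{cases}$$
Indeed, $\sum\kappa_j=1$, and $X$ centralises $V$. In the last commutator, the second entry is trivial where $\kappa_j\ne0$, and the first is trivial where $\kappa_j=0$.

Suppose that (3) has a solution in $H$. Then $y_{ij}\in B$, so $\xi_iy_{ij}\in A$. For fixed $j$, the vectors $a_i-p_j\xi_iy_{ij}$ are congruent modulo $p_j$ to a basis of $A_{p_j}$, so they form a basis of $V$. They are fixed by $\sigma_j$. Thus every $\sigma_j$ centralises $A$, and so does $t$, a contradiction.

*The subgroup $H$ is $k$-closed in $G$.* Let $(u_1g_1,\dots,u_lg_l)$, with $u_i\in\mathcal M$ and $g_i\in P$, solve a system of $k$ equations over $H$. Evaluating at $\kappa$ and applying Lemma 1 to $\mathbf h=(g_1(\kappa),\dots,g_l(\kappa))$, we obtain
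$$J(\kappa)\mathbf u(\kappa)=b(\kappa)\in A^k.$$
In the basis $a_1,\dots,a_d$, this is a system of $kd$ linear equations.

Its coefficients are $p_j$-adically continuous in $\kappa$. To see this, note that $t^{p_j^N}\equiv1\pmod{p_j^N}$. So the value at $\kappa$ of any fixed element of $P$ is a continuous matrix function of $\kappa$. Identify $V$ with the span of $\log A$ in $\mathrm M_n(\mathbb Q)$. Then $H$ acts on $V$ by matrix conjugation, which gives continuity of $J(\kappa)$. The logarithm of a unipotent matrix is a fixed polynomial in that matrix, which gives continuity of $b(\kappa)$.

By (2), the vectors $\mathbf u(\kappa)$ verify both conditions of the Many-primes Lemma. Hence, for some $\kappa$,
$$b(\kappa)\in J(\kappa)(A_p^l)$$
for $p=p_1,\dots,p_r$. For all other primes this also holds, by (2). The image of $b(\kappa)$ in $A^k/J(\kappa)(A^l)$ thus vanishes in every localisation, so it is zero. By Lemma 1, the system is solvable in $H$. ∎

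The remaining case concerns central elements of $H_0$. Here we use the method of [KMO23] and [DK], which combines polynomial functions on $\mathbb F_p^\mu\setminus\{0\}$ with a bound on the number of pairwise commuting subgroups. In our version the polynomials specify which roots are adjoined. We need Chevalley's theorem [Che35]:

> *polynomials over $\mathbb F_p$ without constant terms have a common nonzero root if the number of variables exceeds the sum of their degrees.*

**Proposition 2.** *Suppose that $[H_0,H_0]$ contains a unipotent element $z\neq1$ that is central in $H_0$. Then $H$ is $k$-closed but not algebraically closed in some overgroup.*

**Proof.** Let $A$ be the group of unipotent elements in the centre of $H_0$. It is normal in $H$; let $d$ be its rank. By Lemma 2b), choose a prime $p$ such that $z$ is not a $p$th power in $H$. Put
$$M=\tfrac1pA\subseteq\mathbb Q\otimes A,\qquad\Omega=\mathbb F_p^\mu\setminus\{0\},\qquad\text{where }\mu>kdn^2.$$
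Call a map from $\Omega$ to an $\mathbb F_p$-vector space *special* if its coordinates are polynomials of degree at most $n^2$ without constant terms.

In $(H_M)^\Omega$, let $P=H\cdot H_0^\Omega$. Let $\mathcal M$ be the group of functions $\Omega\to M$ whose reduction modulo $A$ is special. Since $H_0$ acts trivially on $M$, the group $P$ normalises $\mathcal M$. Put $G=\mathcal MP$.

*The subgroup $H$ is $k$-closed in $G$.* Let $(u_1g_1,\dots,u_lg_l)$, with $u_i\in\mathcal M$ and $g_i\in P$, solve a system of $k$ equations. All values of $g_i$ lie in one coset of $H_0$. So Lemma 1 gives $J\mathbf u(\omega)=b(\omega)$, with an operator $J$ independent of $\omega\in\Omega$.

The group $L=J(A^l)$ is torsion-free of rank at most $kd$. Thus $J(M^l)/L=\frac1pL/L$ is an $\mathbb F_p$-space of dimension at most $kd$. The map $\omega\mapsto J\mathbf u(\omega)+L$ into this space is special. By Chevalley's theorem it vanishes at some $\omega\in\Omega$. Then $b(\omega)\in L$, and Lemma 1 gives a solution in $H$.

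*The subgroup $H$ is not algebraically closed in $G$.* Write $z=\prod_i[c_i,c_i']$ with $c_i,c_i'\in H_0$. Take unknowns $x_{i\omega},x'_{i\omega}$, and an unknown $y_f$ for each special function $f\colon\Omega\to\mathbb F_p$. Let $\tilde f$ be the lift of $f$ to $\{0,\dots,p-1\}$, and abbreviate $z_\omega=\prod_i[x_{i\omega},x'_{i\omega}]$. Consider the system saying that the unknowns $x,x'$ with different indices $\omega$ commute, and that
$$\prod_\omega z_\omega=z,\qquad y_f^p=\prod_\omega z_\omega^{\tilde f(\omega)}\quad\text{for all special }f.$$
To solve it in $G$, let $x_{i\omega}$ and $x'_{i\omega}$ equal $c_i$ and $c_i'$ at $\omega$ and $1$ elsewhere, and put $y_f(\omega)=\tilde f(\omega)z/p$.

Suppose there is a solution in $H$. By Lemma 2c), the set $Y=\{\omega\mid z_\omega\ne1\}$ has at most $n^2$ elements. For each $\omega\in Y$, choose a linear form $\lambda_\omega$ with $\lambda_\omega(\omega)=1$. The function
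$$f=1-\prod_{\omega\in Y}(1-\lambda_\omega)$$
is special and equals $1$ on $Y$. Hence $y_f^p=z$, contrary to the choice of $p$. ∎

**Proof of Theorem 1.** Let $S$ be a solvable normal subgroup that is not virtually central. By Lemma 3b), the normal subgroup $U=[H_0,S_0]$ is unipotent, hence nilpotent, and lies in $[H_0,H_0]$. It is nontrivial, because $S_0$ has finite index in $S$. So its centre $A_0$ is a nontrivial abelian normal subgroup of $H$.

If $I^iA_0\ne0$ for all $i$, apply Proposition 1. Otherwise the last nonzero term of this sequence is central in $H_0$, and Proposition 2 applies. ∎

**Proof of Corollary 1.** A virtually polycyclic group embeds in some $\mathrm{GL}_n(\mathbb Z)$ by the Auslander–Swan theorem [Swa67]. A finitely generated linear group over a number field embeds in some $\mathrm{GL}_n(\mathbb Z[1/m])$ by restriction of scalars. By Theorem 1, a solvable normal subgroup of finite index is virtually central. So the group is virtually abelian. ∎

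**Proof of Corollary 2.** Abelian groups are strongly verbally closed [Mazh18]. Conversely, let $H$ be finitely generated, nilpotent and strongly verbally closed. By Corollary 1, it is virtually abelian. In a torsion-free nilpotent group, elements with commuting positive powers commute. So the quotient of $H$ by its finite torsion subgroup is abelian, and $[H,H]$ is finite. Now we use [DK, Corollary 2]:

> *the centre of a finitely generated strongly verbally closed group with finite commutator subgroup is a direct factor.*

A complement to the centre is nilpotent and centreless, hence trivial. ∎

## 4. Affine groups

Let $H$ be a finitely generated group of maps $g\colon x\mapsto\gamma_gx+\beta_g$ over $K$, and assume that $H$ is not virtually abelian. Let $A\subseteq K$ be its translation subgroup. Put $\Gamma=\{\gamma_g\mid g\in H\}$, and let $D$ be the subring of $K$ generated by $\Gamma$. Then $A\ne0$, the group $\Gamma$ is infinite, and $D$ is a Noetherian domain.

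Fix $t\in H$ with $\gamma_t\ne1$. After conjugating $H$ by a translation, we may assume that $\beta_t=0$. Let $A^+$ be the $D$-module generated by all $\beta_g$. It is finitely generated, because $\beta_{gg'}=\beta_g+\gamma_g\beta_{g'}$. The commutator $[t,g]$ is translation by $(\gamma_t-1)\beta_g$, so
$$(\gamma_t-1)A^+\subseteq A\subseteq A^+.\tag{4}$$
In particular, $A$ is a finitely generated $D$-module.

Let $e$ be the transcendence degree of $D$ over its prime ring. Suppose that $e=0$. Since $\Gamma$ is infinite, the characteristic is zero. Then $H$ acts faithfully by affine maps on the finite-dimensional rational space $\mathbb QA^+$, and Corollary 1 applies. **From now on, $e\ge1$.**

For an ideal $\mathfrak a=(g_1,\dots,g_d)$ of $D$ with $g_1\ne0$, embed $A$ in the module
$$M=A^d\oplus A/\mathfrak aA\qquad\text{by}\qquad a\mapsto(g_1a,\dots,g_da,\ a+\mathfrak aA).\tag{5}$$
Write $H_{\mathfrak a}$ for the overgroup $H_M$.

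**Lemma 4.** *For each $h\in H$ there is a nonzero $c\in D$ with the following property. If $\mathfrak a+cD=D$, then every equation $w(x_1,\dots,x_l)=h$, with $w\in F(x_1,\dots,x_l)$, that is solvable in $H_{\mathfrak a}$ is solvable in $H$.*

**Proof.** If $\beta_h=0$, put $c=\gamma_t-1$. Otherwise, since $A^+$ is finitely generated and torsion-free, there is a $D$-linear map $\lambda\colon A^+\to D$ with $\lambda(\beta_h)\ne0$; put $c=\lambda(\beta_h)$.

Let $(u_1h_1,\dots,u_lh_l)$ be a solution. Let $\partial_i\in D$ be the image of $\partial_iw(\mathbf h)$, and put $\mathfrak j=(\partial_1,\dots,\partial_l)$. By Lemma 1, the translation
$$b=h\,w(\mathbf h)^{-1}=\beta_h-\sum_i\partial_i\beta_{h_i}$$
lies in $A\cap\mathfrak jM$, and it suffices to prove that $b\in\mathfrak jA$. By (5),
$$\mathfrak ab\subseteq\mathfrak jA\qquad\text{and}\qquad b\in\mathfrak jA+\mathfrak aA.$$
We check that $b\in\mathfrak jA$ locally at each maximal ideal $\mathfrak m$. This is clear if $\mathfrak a\not\subseteq\mathfrak m$ or $\mathfrak j\not\subseteq\mathfrak m$. So let $\mathfrak a+\mathfrak j\subseteq\mathfrak m$. Then $c\notin\mathfrak m$.

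If $\beta_h=0$, then $cb\in\mathfrak jA$ by (4), as required. If $\beta_h\ne0$, then $\beta_h=b+\sum\partial_i\beta_{h_i}\in\mathfrak mA^+$. Applying $\lambda$ gives $c\in\mathfrak m$, so this case cannot occur. ∎

We now need a family of proper ideals, described by equations, that contains an ideal comaximal with any given $c\ne0$. The next lemma is a form of Noether normalisation that is stable under congruences. Its proof uses the valuation argument of Bieri and Groves [BG84].

**Lemma 5.** *There are $x_1,\dots,x_e\in\Gamma$ and positive integers $L,N$, with $N=1$ in positive characteristic, such that the following holds. Let $R$ be $\mathbb Z[1/N]$ in characteristic zero and $\mathbb F_p$ in characteristic $p$. For any $\sigma_i\in x_i\Gamma^L$, the elements $\sigma_1,\dots,\sigma_e$ are algebraically independent, and $D[1/N]$ is integral over $R[\sigma_1^{\pm1},\dots,\sigma_e^{\pm1}]$.*

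**Proof.** Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. For each set of $e+1$ indices, fix a nonzero polynomial relation over the prime ring among the corresponding $\gamma_i$. Choose $N$ so that all nonzero coefficients of these relations are units of $R$.

Let $v$ be a valuation of the fraction field of $D$ that is nonnegative on $R$, with value group $\Lambda$. In each relation, two monomials have the same value. So, for each set of $e+1$ indices, the vector $(v(\gamma_1),\dots,v(\gamma_r))$ is annihilated by a nonzero integer linear form in these coordinates. These forms come from a finite list independent of $v$.

The common kernel $W\subseteq\mathbb Q^r$ of such a collection of forms has dimension at most $e$, since a subspace of larger dimension projects onto some $e+1$ coordinates. Thus the vector lies in $W\otimes\Lambda$ for one of finitely many subspaces $W$ of dimension at most $e$.

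Choose an integer $e\times r$ matrix $Z$ that is injective on all these subspaces. This amounts to the nonvanishing of finitely many integer minors. If $L$ is a prime dividing none of them, every matrix $Z'\equiv Z\pmod L$ is also injective on all $W$.

Put $x_i=\prod_j\gamma_j^{Z_{ij}}$. Any $\sigma_i\in x_i\Gamma^L$ are given in the same way by such a matrix $Z'$. A valuation nonnegative on $R[\sigma_1^{\pm1},\dots,\sigma_e^{\pm1}]$ vanishes on all $\sigma_i$, and hence on $\Gamma$. The integral closure is the intersection of the valuation rings, so integrality follows. Algebraic independence follows by counting transcendence degrees. ∎

Put $x=x_1$. In characteristic zero, define the subgroups
$$\Gamma_E=\{\gamma\in\Gamma\mid\psi(\gamma)=1\text{ for every ring homomorphism }\psi\colon D\to\mathbb C\text{ with }\psi(x)^E=1\}.$$

**Lemma 6.** *In characteristic zero, there is $E\ge1$ such that every element of $\Gamma_E$ has a positive power in $\langle x\rangle$.*

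**Proof.** Choose $E$ so that $\Gamma_E$ has minimal rank, and let $\gamma\in\Gamma_E$. For every multiple $E'$ of $E$, the subgroup $\Gamma_{E'}\subseteq\Gamma_E$ has finite index. Therefore $\psi(\gamma)$ is a root of unity whenever $\psi(x)$ is.

There is a nonzero $f\in\mathbb Z[x^{\pm1},\gamma^{\pm1}]$ such that every homomorphism from this ring to $\mathbb C$ not vanishing on $f$ extends to $D$ [AM69, Proposition 5.23]. If $x$ and $\gamma$ were algebraically independent, such a homomorphism could send $x$, but not $\gamma$, to a root of unity. Hence $\Theta(x,\gamma)=0$ for some $\mathbb Q$-irreducible polynomial $\Theta(X,Y)$.

All but finitely many points of the curve $\Theta=0$ in $(\mathbb C^\times)^2$ have the form $(\psi(x),\psi(\gamma))$. Since $x$ is transcendental, all but finitely many roots of unity occur as first coordinates on this curve. So it contains infinitely many torsion points. We apply the Ihara–Serre–Tate theorem [Lan65]:

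> *an irreducible curve in $(\mathbb C^\times)^2$ containing infinitely many torsion points is a translate of a subtorus by a torsion point.*

Thus a relation $X^aY^b=1$ with $(a,b)\ne(0,0)$ holds on a component of our curve. As $\Theta$ is irreducible over $\mathbb Q$, we get $x^a\gamma^b=1$. Finally, $b\ne0$ because $x$ is transcendental. ∎

Choose a prime $\ell$ not dividing $L$ and different from the characteristic. Put $\Psi(X)=1+X+\dots+X^{\ell-1}$. In characteristic zero, replace $N$ by a multiple so that $\ell\mid N$ and $N\ge3$; Lemma 5 remains valid.

Call a tuple $(\sigma_1,\dots,\sigma_e,\tau)$ of elements of $\Gamma$

- *admissible* if $\sigma_i\in x_i\Gamma^L$ for all $i$ and $\sigma_1^E,\tau\in\Gamma_E$;
- *standard* if $\sigma_i=x_i^{n_i}$ with $n_i\equiv1\pmod L$ for all $i$, and $\tau\in\langle x^E\rangle$.

Associate with it the ideal
$$\mathfrak a=\bigl(\Psi(\sigma_1),\dots,\Psi(\sigma_e),\ \tau-N\bigr).$$
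In positive characteristic, omit $\tau$, the generator $\tau-N$, and all conditions involving $E$, both here and below. Standard tuples are admissible.

**Lemma 7.**

a) *For every admissible tuple, $\Psi(\sigma_1)\ne0$ and $\mathfrak a\neq D$.*

b) *For every nonzero $c\in D$, there is a standard tuple with $\mathfrak a+cD=D$.*

**Proof.** a) The element $\sigma_1$ is transcendental, so $\Psi(\sigma_1)\ne0$. By Lemma 5, there is a homomorphism $\psi$ from $D[1/N]$ to an algebraic closure of the prime field that sends every $\sigma_i$ to a primitive $\ell$th root of unity. In positive characteristic it annihilates $\mathfrak a$, and we are done.

In characteristic zero, the image of $\psi$ lies in $\mathcal O[1/N]$, where $\mathcal O$ is the ring of all algebraic integers. By Lemma 6, positive powers of $\sigma_1$ and $\tau$ lie in $\langle x\rangle$, and the power of $\sigma_1$ is nontrivial. Hence $\psi(x)$ is a root of unity, and so is $\zeta=\psi(\tau)$.

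All conjugates of $\zeta-N$ have absolute value greater than $1$, so $\zeta-N$ lies in a maximal ideal of $\mathcal O$. That ideal does not contain $N$, since $\zeta$ is a unit. Thus $\psi(\mathfrak a)$ lies in the proper ideal $(\zeta-N)\mathcal O[1/N]$.

b) Let $D_0\subseteq D$ be the Laurent polynomial ring in $x_1,\dots,x_e$ over the prime ring. Since $D$ is algebraic over $D_0$, the ideal $cD$ contains a nonzero $c_0\in D_0$.

In positive characteristic, put $D_1=D_0/(c_0)$. In characteristic zero, the monic polynomials $x^{Ej}-N$, $j\ge1$, are pairwise coprime, because their roots have different absolute values. Choose $\tau=x^{Ej}$ with $\tau-N$ coprime to $c_0$, and put $D_1=D_0/(c_0,\tau-N)$. In both cases $D_1$ has Krull dimension at most $e-1$, and $\ell$ is invertible in $D_1$.

In a domain where $\ell\ne0$, the equality $\Psi(y^{\ell^j})=0$ means that $y$ has order $\ell^{j+1}$. For a given $y$, it therefore holds for at most one $j$. There are infinitely many $j$ with $\ell^j\equiv1\pmod L$. So one of them gives $\sigma_1=x_1^{\ell^j}$ with $\Psi(\sigma_1)$ outside all minimal primes of $D_1$.

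Factoring out $\Psi(\sigma_1)$ lowers the dimension or gives the zero ring. Choose $\sigma_2,\dots,\sigma_e$ successively in the same way. After $e$ steps the quotient is zero, so $\mathfrak a+cD=D$. ∎

**Proof of Theorem 2.** Let $G$ be the Cartesian product of the groups $H_{\mathfrak a}$ over all standard tuples, with $H$ embedded diagonally. By Lemmata 4 and 7b), $H$ is verbally closed in $G$.

Choose nonzero generators $a_1,\dots,a_q$ of the $D$-module $A$, and elements $\hat x_i\in H$ with multipliers $x_i$. Take unknowns $\omega_1,\dots,\omega_e,\hat\tau$, and abbreviate
$$\hat\sigma_i=\hat x_i\omega_i^L,\qquad\hat g_i=\Psi(\hat\sigma_i)\ \ (i\le e),\qquad\hat g_{e+1}=\hat\tau-N.$$
Take further unknowns $y_{ij},z_j,y'_j,y''_j$ for $j\le q$, and require each of them to commute with $a_1$. In $H$, this means that they belong to $A$. Add the following equations, written in module notation:
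$$a_j=\sum_i\hat g_iy_{ij}+z_j,\qquad\hat g_1z_j=0,\tag{6}$$
$$(\hat\tau-1)a_j=(\hat x_1^E-1)y'_j,\qquad(\hat\sigma_1^E-1)a_j=(\hat x_1^E-1)y''_j.\tag{7}$$
In positive characteristic, (7) is omitted.

This finite system is solvable in each factor $H_{\mathfrak a}$. Choose $\omega_i,\hat\tau\in H$ so that the multipliers of $\hat\sigma_i,\hat\tau$ form the given standard tuple. Let $y_{ij}$ be $a_j$ placed in the $i$th summand of (5), and let $z_j=a_j+\mathfrak aA$. Then (6) holds. Equations (7) are solvable in $A$, because $x^E-1$ divides both $\tau-1$ and $\sigma_1^E-1$. Hence the system is solvable in $G$.

Suppose that it has a solution in $H$, and let $\sigma_i,\tau$ be the multipliers of $\hat\sigma_i,\hat\tau$. Clearly $\sigma_i\in x_i\Gamma^L$. In characteristic zero, take any $\psi\colon D\to\mathbb C$ with $\psi(x)^E=1$. The space $\mathbb C\otimes_DA$ is nonzero, because $A$ is finitely generated and faithful. By (7), it is annihilated by $\tau-1$ and $\sigma_1^E-1$. So $\tau,\sigma_1^E\in\Gamma_E$. Thus the tuple is admissible in every characteristic.

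Since $\Psi(\sigma_1)\ne0$, equations (6) give $z_j=0$ and then $A=\mathfrak aA$. By Nakayama's lemma, some element of $1+\mathfrak a$ annihilates $A$. Hence $\mathfrak a=D$, contrary to Lemma 7a). So $H$ is not algebraically closed in $G$. ∎

## 5. An example

For $H=BS(1,2)$, a single prime suffices to disprove strong verbal closedness. Put $R=\mathbb Z[1/2][s^{\pm1}]$ and
$$G=\bigl(R\oplus\mathbb Z[1/2]\bigr)\rtimes\bigl(\langle t\rangle\times\langle s\rangle\bigr).$$
Here $t$ doubles both coordinates, while $s$ multiplies the first by $s$ and the second by $-1$. The group $G$ is finitely generated and metabelian. The elements $a=(3,1)$ and $t$ generate a subgroup $H\cong BS(1,2)$.

The system
$$[y,a]=[z,a]=1,\qquad a=y^3z,\qquad\sigma z\sigma^{-1}=z^{-1}$$
has the solution $y=(1,0)$, $z=(0,1)$, $\sigma=s$ in $G$. In $H$, the first two equations put $y$ and $z$ in $\mathbb Z[1/2]a$. The last equation then forces $z$ to be trivial, since no power of $2$ equals $-1$. But $a$ is not a cube in $\mathbb Z[1/2]a$. So $H$ is not algebraically closed in $G$.

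Now suppose that an equation $w(x_1,\dots,x_l)=(\alpha a)t^j$, with $\alpha\in\mathbb Z[1/2]$, has a solution $x_i=u_iq_i$ in $G$. Here $u_i\in R\oplus\mathbb Z[1/2]$ and $q_i\in\langle t,s\rangle$. Let $f_i\in R$ be the images of the Fox derivatives of $w$ at $(q_1,\dots,q_l)$. Then
$$w(q_1,\dots,q_l)=t^j,\qquad\sum_if_iu_i=(3\alpha,\alpha).$$
So the ideal $(f_1,\dots,f_l)$ contains $3\alpha$ and a Laurent polynomial $f$ with $f(-1)=\alpha$.

Replace $s$ by $t^\nu$ in all the $q_i$. This leads to a solution in $H$ as soon as $\alpha$ belongs to the ideal $(f_1(2^\nu),\dots,f_l(2^\nu))$ of $\mathbb Z[1/2]$. For $\alpha=0$ there is nothing to prove. Otherwise take $\nu=3^{N-1}$, so that $2^\nu\equiv-1\pmod{3^N}$. The ideal then contains both $3\alpha$ and
$$f(2^\nu)\equiv\alpha\pmod{3^N}.$$
When $N$ exceeds the $3$-adic valuation of $\alpha$, the greatest common divisor of these two numbers divides $\alpha$. Thus $H$ is verbally closed in $G$.
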